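\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\NN}{\mathcal{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{The limit shape of an exploding sandpile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the limit shape of an exploding Abelian sandpile on $\Z^d$ whose background has at least $2d-2$ chips per site: it is the intersection of $d$ unit balls from directed first-passage percolation. The background need only be stationary and ergodic with a linear growth condition, and this condition is necessary. Convergence is uniform in the number of chips added, and it has an algebraic rate when the heights are independent. These results strengthen the shape theorem of Bou-Rabee (2024).
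\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview}
Let $d\geq 2$ and let $\eta:\Z^d\to\Z$ be a {\it background} with $\eta\leq 2d-1$. Place $n$ extra chips at the origin. At each time step, every site holding at least $2d$ chips {\it topples} and sends one chip to each neighbor. The {\it odometer} $v_t$ counts the topplings up to time $t$:
\begin{equation}\label{eq:toppling}
v_0=0,\qquad v_{t+1}=v_t+1\{\eta+n\delta_0+\Delta v_t\geq 2d\},
\end{equation}
where $\Delta v(x)=\sum_{y\sim x}(v(y)-v(x))$. We are interested in the {\it arrival times}
\[
T_n(x):=\min\{t\geq 1: v_t(x)>0\}.
\]
Let $M_\eta$ be the least $n$ for which toppling never stops, and let $M_\eta^*\geq M_\eta$ be the least $n$ for which every site topples. The two thresholds agree if every half-line parallel to an axis contains a site with $2d-1$ chips (Lemma \ref{lemma:thresholds}).

When $\eta\leq 2d-2$, toppling always stops \cite{FLP}, and scaling limits as $n\to\infty$ were obtained in \cite{PS,BR21}. Fey, Levine, and Peres \cite{FLP} discovered that an arbitrarily sparse set of additional chips can make $M^*_\eta$ finite. In particular, this happens almost surely when the heights are independent with
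\begin{equation}\label{eq:iid}
\PP(\eta(x)=2d-1)=p=1-\PP(\eta(x)=2d-2),\qquad 0<p<1.
\end{equation}
Bou-Rabee proved that the resulting explosion has a limit shape.

\begin{theorem}[Theorem 1.3 in \cite{BR}]\label{theorem:old}
Under \eqref{eq:iid}, almost surely, $m^{-1}T_{M_\eta}([mx])$ converges locally uniformly as $m\to\infty$ to a continuous, convex, one-homogeneous function.
\end{theorem}

The proof in \cite{BR} uses renormalization and an abstract subadditive argument, and it provides neither a formula for the limit nor a rate. It extends to certain backgrounds with a finite range of dependence, and Section 5.1 there expresses the expectation that some independence is needed for a limit shape. We know of no later shape theorem for exploding Abelian sandpiles. (For periodic planar backgrounds, the avalanches which do not topple every site were recently described by Lupercio \cite{Lup}.)

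In this paper we treat all stationary and ergodic backgrounds with $\eta\geq 2d-2$. We show that the conclusion of Theorem \ref{theorem:old} holds as soon as the arrival times grow at most linearly, and we identify the limit.

\subsection{Main results}
Call a site $x$ {\it full} if $\eta(x)=2d-1$. For $1\leq i\leq d$, a nearest-neighbor path is {\it $i$-admissible} if each of its steps parallel to $e_i$ ends at a full site. Steps in the other directions are unrestricted. Let
\[
D_i(x,y):=\text{the least number of steps in an $i$-admissible path from $x$ to $y$}.
\]
We suppose that
\begin{equation}\label{eq:ergodic}
\eta:\Z^d\to\{2d-2,2d-1\}\ \text{ is stationary and ergodic under translations by $\Z^d$},
\end{equation}
and consider the linear growth condition
\begin{equation}\label{eq:linear}
\PP\Big(\limsup_{m\to\infty}m^{-1}D_i(0,me_i)<\infty\Big)>0\qquad\text{for } i=1,\dots,d.
\end{equation}

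\begin{theorem}\label{theorem:main}
Assume \eqref{eq:ergodic} and \eqref{eq:linear}. There are deterministic norms $N_1,\dots,N_d$ on $\R^d$ such that, almost surely, $D_i(0,x)=N_i(x)+o(|x|)$, the threshold $M^*_\eta$ is finite, and
\[
\lim_{|x|\to\infty}\ \sup_{n\geq M^*_\eta}\frac{|T_n(x)-\NN(x)|}{|x|}=0,
\qquad\text{where}\quad \NN:=\max_{1\leq i\leq d}N_i.
\]
\end{theorem}

Thus $t^{-1}\{v_t>0\}$ converges to $\mathcal B:=\bigcap_i\{N_i\leq 1\}$. The same limit is obtained for every $n\geq M_\eta^*$, even if $n$ grows arbitrarily fast with $t$.

Condition \eqref{eq:linear} is mild. Let $R_i(x)$ be the distance from $x$ to the nearest full site $y$ with $y_i=x_i$. Then $D_i(0,me_i)\leq m+2\sum_{k=1}^mR_i(ke_i)$, so Birkhoff's theorem gives \eqref{eq:linear} whenever
\[
\EE R_i(0)<\infty\qquad\text{for } i=1,\dots,d.
\]
No mixing is required, and quasiperiodic backgrounds are allowed. Laws that are stationary and ergodic under a sublattice, including periodic backgrounds, are covered by applying a uniformly random shift. Our second result shows that \eqref{eq:linear} cannot be weakened.

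\begin{theorem}\label{theorem:converse}
Assume \eqref{eq:ergodic}. The following are equivalent.
\begin{enumerate}
\item[(i)] Almost surely, $M_\eta<\infty$ and $\sup_{x\neq 0}T_{M_\eta}(x)/|x|<\infty$.
\item[(ii)] Almost surely, $M_\eta<\infty$ and $m^{-1}T_{M_\eta}([mx])$ converges locally uniformly to a deterministic norm.
\end{enumerate}
Both imply \eqref{eq:linear}. If almost surely every line parallel to an axis contains a full site, both are equivalent to \eqref{eq:linear}.
\end{theorem}

In the setting of Theorem \ref{theorem:old} we obtain a rate of convergence.

\begin{theorem}\label{theorem:rate}
Assume \eqref{eq:iid}. There is $C=C(d,p)$ such that, almost surely, for all sufficiently large $|x|$ and all $n\geq M_\eta$,
\[
-C\,|x|^{1/2}(\log|x|)^{1/2}\leq T_n(x)-\NN(x)\leq C\,|x|^{2/3}(\log|x|)^{1/3}.
\]
\end{theorem}

The formula for $\NN$ also gives information about the shape. It was remarked in \cite[Section 4]{BR} that a comparison with oriented percolation, as in \cite{DL}, produces a flat edge for $p$ close to one. In the plane we find this edge exactly. Here and throughout, $|x|$ is the $\ell^1$ norm.

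\begin{theorem}\label{theorem:geometry}
Assume \eqref{eq:iid}.
\begin{enumerate}
\item[(a)] If $d=2$, then $\NN(x)=|x|$ if and only if $|x|_\infty\leq p|x|$. Hence $\partial\mathcal B$ shares a nontrivial segment with $\{|x|=1\}$ exactly when $p>1/2$. If $p<1/2$, then $\mathcal B$ has corners on the diagonals.
\item[(b)] In every dimension, $\mu:=N_1(e_1)$ satisfies $c_d\leq p^{1/(d-1)}\mu\leq C_d$, and $\mu\mathcal B\to[-1,1]^d$ as $p\to 0$.
\end{enumerate}
\end{theorem}

The bound $\eta\geq 2d-2$ in Theorem \ref{theorem:main} is sharp: the periodic counterexamples of \cite[Theorem 6.1]{BR} have $\eta\geq 2d-3$ and satisfy \eqref{eq:linear}. We do not settle whether independence can compensate for lower heights. In particular, for $d\geq 3$, convergence remains open for the remaining i.i.d.\ backgrounds $\eta\geq d$ shown to be explosive in \cite[Theorem 1.4]{BR}. We also do not claim that the exponents in Theorem \ref{theorem:rate} are optimal.

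\subsection{Proof outline}
We compare the arrival times directly with the $D_i$, which are subadditive by definition. Both comparisons are deterministic. In Section \ref{sec:paths} we prove a shape theorem for $D_i$ under \eqref{eq:linear}. A monotonicity property of $D_i$ takes the place of the moment conditions used in stationary first-passage percolation \cite{Boi}.

The explosion can outrun $D_i$, because a site which topples twice pushes the front forward without the help of a full site. In Section \ref{sec:barrier} we build a moving barrier for the odometer which bounds the number of such shortcuts, uniformly in $n$.

In Section \ref{sec:spreading} we show that the explosion keeps up with a `convoy' of $d$ admissible paths, one for each direction, provided that the $i$th path leads in the $i$th coordinate. This is a timed version of the face-by-face growth in \cite[Theorem 4.1]{FLP}. Theorems \ref{theorem:main} and \ref{theorem:converse} follow in Section \ref{sec:proof}. In Section \ref{sec:rate} we prove Theorem \ref{theorem:rate} by constructing narrow convoys, using the skeleton method of Alexander \cite{Ale} and the Steinitz lemma. Section \ref{sec:geometry} contains the proof of Theorem \ref{theorem:geometry} and a periodic example.

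\subsection*{Notation and conventions}
\begin{itemize}
\item $Q_r:=[-r,r]^d\cap\Z^d$ and $\bar T_n(r):=\max_{Q_r}T_n$. The minimum of the empty set is $\infty$.
\item For $z\in\R^d$, $\Sigma z:=z_1+\dots+z_d$, $[z]$ is a nearest lattice point, and $\lfloor z\rfloor$ is taken coordinatewise.
\item Positive constants $c,C$ are deterministic and may vary between occurrences. They depend only on $d$ and the law of $\eta$.
\item Numbered statements of \cite{BR} refer to the arXiv version.
\end{itemize}

\section{Admissible paths}\label{sec:paths}
In this section we take $i=1$ and write $D=D_1$ and $R=R_1$. The hyperplanes $\{x_1=k\}$ are {\it layers}, and a step within a layer is {\it lateral}. To {\it clamp} a path to $[a,b]$ is to replace the first coordinate of each of its sites by the nearest point of $[a,b]$ and delete the steps that become trivial.

\subsection{Basic properties}
Clearly $D$ satisfies the triangle inequality, and $D(x,y)\geq|x-y|$ with equality if $x_1=y_1$. A step into a layer can be replaced by a detour through the nearest full site, and every admissible path enters a layer at a full site. Therefore
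\begin{equation}\label{eq:detour}
D(y\pm e_1,y)\leq 1+2R(y),\qquad D(x,y)\geq R(y)\ \text{ if } x_1\neq y_1.
\end{equation}

\begin{lemma}\label{lemma:basic}
The following hold for every background.
\begin{enumerate}
\item[(a)] If $x_1\leq y_1$, then a shortest admissible path from $x$ to $y$ has no step $-e_1$. In particular, $D(x,y)$ depends only on the layers $x_1<k\leq y_1$.
\item[(b)] If $x_1\leq x_1'\leq y_1'\leq y_1$, then $D(x',y')\leq D(x,y)+|x-x'|+|y-y'|$.
\item[(c)] For all $x,y$, we have $D(y,x)\leq D(x,y)+2R(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), replace the first coordinate of an admissible path by its running maximum and clamp to $[x_1,y_1]$. Each remaining $e_1$-step is a step of the original path, so the new path is admissible. It is strictly shorter if the original had a step $-e_1$. For (b), clamp a shortest path to $[x_1',y_1']$ and add lateral steps at its ends.

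For (c), we may assume by reflection that $x_1<y_1$. For $x_1<k\leq y_1$, let $a_k$ be the site at which a shortest path enters layer $k$. Let $a_{x_1}$ be a full site nearest to $x$ in its layer. As all these sites are full, $D(a_k,a_{k-1})=|a_k-a_{k-1}|$. The route $y,a_{y_1},\dots,a_{x_1},x$ therefore has length at most $D(x,y)+2R(x)$.
\end{proof}

\subsection{Convergence of the passage times}
We use three classical facts; see \cite{Kre}. The first two concern a measure-preserving map $\theta$ of a probability space, which need not be ergodic.
\begin{itemize}
\item (Kingman) If $0\leq X_{j+k}\leq X_j+X_k\circ\theta^j$ and $X_1$ is integrable, then $X_j/j$ has a finite limit almost surely.
\item (Kac) If $\PP(G)>0$, the first-return map to $G$ preserves $\PP(\cdot\mid G)$, and the return time is integrable under this measure.
\item (Multiparameter ergodic theorem) Let $S\subset\Z^d$ be a stationary and ergodic random set and let $B\subset\R^d$ be a box. The density of $S$ in $mB\cap\Z^d$ tends almost surely to $\PP(0\in S)$. General boxes follow by inclusion--exclusion from boxes with a corner at the origin.
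\end{itemize}
The passage to a first-return map below is borrowed from the study of the chemical distance \cite{GM}, and Step 3 is a standard device in homogenization, see for example \cite{KRV}.

\begin{prop}\label{prop:paths}
Assume \eqref{eq:ergodic} and \eqref{eq:linear}. For each $i$ there is a deterministic norm $N_i\geq|\cdot|$, with $N_i(z)=|z|$ when $z_i=0$, such that almost surely
\[
\max_{|x|,|y|\leq m}|D_i(x,y)-N_i(y-x)|=o(m)\qquad\text{and}\qquad\max_{|y|\leq m}R_i(y)=o(m).
\]
\end{prop}
\begin{proof}
Take $i=1$. By Lemma \ref{lemma:basic}(b), the event in \eqref{eq:linear} implies the same event based at each $e_j$. It is therefore invariant up to null sets and has probability one. In particular, almost surely, every layer contains a full site and $D$ is finite.

\subsubsection*{Step 1: Rays}
Fix $z\in\Z^d$ with $z_1\geq 1$. Since $D(0,kz)\leq D(0,kz_1e_1)+k|z|$, the events
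\[
G_K:=\{D(0,kz)\leq Kk\text{ for all }k\geq 1\}
\]
increase to an event of probability one. Fix $K$ with $\PP(G_K)>0$. On $G_K$, let $\rho_1<\rho_2<\cdots$ be the return times to $G_K$ under translation by $z$. The sequence $X_j:=D(0,\rho_jz)$ is subadditive under the first-return map, and $X_1\leq K\rho_1$ is integrable. Thus $X_j/j$ and $\rho_j/j\geq 1$ have finite limits, and $\rho_{j+1}/\rho_j\to1$. For $\rho_j\leq k\leq\rho_{j+1}$, Lemma \ref{lemma:basic}(b) gives
\[
X_j-(\rho_{j+1}-\rho_j)|z|\leq D(0,kz)\leq X_{j+1}+(\rho_{j+1}-\rho_j)|z|.
\]
Letting $K\to\infty$, we see that $N(z):=\lim_kD(0,kz)/k$ exists almost surely.

For $x\in\Z^d$, $b=|x_1|$, and $k\geq 2b$, the same lemma gives
\[
D(x,x+(k-b)z)\leq D(x,x+bz)+D(0,kz)+2|x|+2b|z|.
\]
So translating $\eta$ by any $x$ does not increase $N(z)$. Hence $N(z)$ is invariant, and it is deterministic by ergodicity. If $z_1=0$, the limit is trivially $N(z)=|z|$.

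The triangle inequality and stationarity show that $N$ is subadditive on $\{z_1\geq0\}$. Also $N(kz)=kN(z)$ and $|z|\leq N(z)\leq N(e_1)|z|$. With Lemma \ref{lemma:basic}(b), we get
\[
-|z-z'|\leq N(z)-N(z')\leq N(e_1)|z-z'|\qquad\text{for }0\leq z_1'\leq z_1.
\]
Thus $N$ extends to a Lipschitz, one-homogeneous function on the closed half-space. We extend it to $\R^d$ by $N(-z)=N(z)$.

\subsubsection*{Step 2: Uniformity in the endpoint}
Fix an integer $q\geq1$. Given $x\neq0$ with $x_1\geq0$, let $k=\lceil|x|/q\rceil$ and $z=\lfloor x/k\rfloor\in Q_q$. By Lemma \ref{lemma:basic}(b),
\[
D(0,kz)-dk\leq D(0,x)\leq D(0,k(z+e_1))+dk.
\]
Apply Step 1 to these finitely many directions and then let $q\to\infty$. This shows that, almost surely, $D(0,x)=N(x)+o(|x|)$ on $\{x_1\geq0\}$.

\subsubsection*{Step 3: Uniformity in the starting point}
Fix $0<\epsilon<1$. Call a site $a$ {\it regular} if
\[
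|D(a,y)-N(y-a)|\leq\epsilon|y-a|+K\qquad\text{whenever }y_1\geq a_1.
\]
By Step 2 we may fix $K$ so that the origin is regular with positive probability. Apply the multiparameter ergodic theorem to finitely many small boxes. Almost surely, for large $m$, each $|x|\leq m$ then has a regular site $a$ with $a_1\leq x_1$ and $|a-x|\leq\epsilon m$. If $|y|\leq m$ and $y_1\geq x_1$, then
\[
D(a,y)-D(a,x)\leq D(x,y)\leq D(a,y)+|a-x|,
\]
so $|D(x,y)-N(y-x)|\leq C\epsilon m+2K$. This proves the first claim for pairs with $x_1\leq y_1$. The second follows because $R(y)\leq D(y-e_1,y)$, and Lemma \ref{lemma:basic}(c) then covers the pairs with $x_1>y_1$. Finally, $N$ inherits the triangle inequality on $\R^d$ from $D$.
\end{proof}

\section{A barrier for the odometer}\label{sec:barrier}
We use the following comparison. Suppose that $v_s\leq w\leq w'$, where $w$ and $w'$ are integer-valued. At a site where $v_s=w$ we have $\Delta v_s\leq\Delta w$. Hence, by \eqref{eq:toppling}, $v_{s+1}\leq w'$ provided that
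\begin{equation}\label{eq:compare}
w'(y)>w(y)\quad\text{whenever}\quad v_s(y)=w(y)\ \text{ and }\ (\eta+n\delta_0+\Delta w)(y)\geq2d.
\end{equation}
For instance, this shows that $T_n$ is nonincreasing in $n$. Note also that $T_n(x)\geq|x|$, since a site other than the origin topples only after one of its neighbors does.

Static barriers depending on one coordinate were used in \cite{FLP}. Our barrier is specified through its slope in the direction $e_1$. The slope travels along paths and drops by one at each inadmissible step. No lower bound on $\eta$ is needed.

\begin{prop}\label{prop:barrier}
Let $\eta\leq2d-1$, and let $n,g,k,t\geq1$ be integers such that $g\geq n$ or $gk\geq t$. If $x_1\geq k$ and $T_n(x)\leq t$, then
\[
D_1(ke_1,x)\leq t+2(g-1)\max_{|y|\leq k+t}R_1(y),
\]
where the last term is absent if $g=1$.
\end{prop}
\begin{proof}
Let $\chi(y)=0$ if $y$ is full and $\chi(y)=1$ otherwise, so that $2d-\eta\geq1+\chi$. Let $I=\{0,e_1,\dots,ke_1\}$. Define $\ell_0:=g1_I$ and
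\[
\ell_{s+1}(y):=\max\Big\{\ell_s(y),\ \max_{j\neq1}\ell_s(y\pm e_j),\ \ell_s(y-e_1)-\chi(y)\Big\},
\qquad w_s(y):=\sum_{j\geq0}\ell_s(y+je_1).
\]
Each $\ell_s$ has finite support, takes values in $\{0,\dots,g\}$, equals $g$ on $I$, and vanishes on $\{y_1<0\}$. Both $\ell_s$ and $w_s$ are nondecreasing in $s$.

We claim that $v_s\leq w_s$ for all $s\leq t$. This is clear for $s=0$. Assume it for some $s<t$, and let $y$ be a site as in \eqref{eq:compare} with $w=w_s$. If a lateral neighbor $y'$ has $w_s(y')>w_s(y)$, then $w_{s+1}(y)\geq w_s(y')>w_s(y)$, as required. Otherwise the lateral terms of $\Delta w_s(y)$ are nonpositive, and so
\begin{equation}\label{eq:kink}
\ell_s(y-e_1)-\ell_s(y)\geq\Delta w_s(y)\geq1+\chi(y)-n\delta_0(y).
\end{equation}
If $y\neq0$, this gives $\ell_{s+1}(y)>\ell_s(y)$, and again $w_{s+1}(y)>w_s(y)$. The case $y=0$ cannot occur. Indeed, there \eqref{eq:kink} implies $-g\geq1-n$, so $gk\geq t$ by hypothesis, and then $v_s(0)\leq s<gk\leq w_s(0)$. This proves the claim.

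Call an $e_1$-step a {\it fault} if it ends at a site which is not full. By induction on $s$, if $\ell_s(y)\geq1$, then some path from $I$ to $y$ has at most $s$ steps, no step $-e_1$, and at most $g-\ell_s(y)$ faults. Since $w_t(x)\geq v_t(x)\geq1$, we may apply this with $s=t$ and $y=x+je_1$ for some $j\geq0$. Clamping to $[k,x_1]$ gives a path from $ke_1$ to $x$ with at most $t$ steps and at most $g-1$ faults. Replace each fault by the detour in \eqref{eq:detour}.
\end{proof}

\section{Spreading of explosions}\label{sec:spreading}
In this section $\eta:\Z^d\to\{2d-2,2d-1\}$ and $n$ are fixed, and we write $T=T_n$. We use only the following consequence of \eqref{eq:toppling}:
\begin{equation}\label{eq:rule}
T(x)\leq t+1\ \text{ if $x$ has two neighbors with $T\leq t$, or is full and has one.}
\end{equation}

\subsection{A toppling schedule}
Fix an integer $r\geq1$ and let $U:=[-r,\infty)^d\cap\Z^d$. For each $i$, suppose that we are given an integer $K_i\geq r$ and, for $r<k\leq K_i$, a full site $a^i_k\in U$ with $i$th coordinate $k$ and a real time $\theta^i_k\geq1$. We call these sites {\it anchors} and require
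\begin{equation}\label{eq:speed}
\theta^i_{k}-\theta^i_{k-1}\geq|a^i_{k}-a^i_{k-1}|\qquad\text{for }r+1<k\leq K_i.
\end{equation}
Define
\[
\tau_i(x):=\begin{cases}
-\infty&\text{if }x_i\leq r,\\
\theta^i_k+|x-a^i_k|&\text{if }x_i=k\in(r,K_i],\\
+\infty&\text{if }x_i>K_i.
\end{cases}
\]

\begin{lemma}\label{lemma:schedule}
Suppose that every anchor satisfies
\begin{equation}\label{eq:lead}
\tau_j(a^i_k)\leq\theta^i_k-2\qquad\text{for all }j\neq i.
\end{equation}
Then $T(x)\leq\bar T(r)+\max_i\tau_i(x)$ for all $x\in U\setminus Q_r$.
\end{lemma}
\begin{proof}
We first record three properties, in which $j\neq i$.
\begin{enumerate}
\item[(a)] $\tau_i(x-e_i)\leq\tau_i(x)-1$.
\item[(b)] $\tau_i(x\pm e_j)\leq\tau_i(x)+1$.
\item[(c)] If $\tau_i(x)$ is finite, $a=a^i_{x_i}$, and $x_j\leq a_j$, then $\tau_j(x)\leq\tau_i(x)-2$.
\end{enumerate}
Property (a) follows from \eqref{eq:speed} and the triangle inequality in the coordinates other than $i$. Property (b) is immediate. For (c), let $x'$ be obtained from $x$ by raising $x_j$ to $a_j$. By (a), (b), and \eqref{eq:lead},
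\[
\tau_j(x)\leq\tau_j(x')\leq\tau_j(a)+|x'-a|\leq\theta^i_{x_i}-2+|x-a|.
\]

Let $\tau=\max_i\tau_i$, and take $x\in U\setminus Q_r$ with $t:=\tau(x)<\infty$. Then $t\geq1$. Call a neighbor $y\in U$ of $x$ {\it early} if $\tau(y)\leq t-1$. By induction on $\lceil t\rceil$ we may assume that early neighbors satisfy $T\leq\bar T(r)+t-1$; for those in $Q_r$ this holds by definition. By \eqref{eq:rule}, it suffices to find two early neighbors, or one if $x$ is full.

Let $J=\{i:\tau_i(x)>t-2\}$. We check that $x-e_j$ is early for each $j\in J$. It lies in $U$ because $x_j>r$. The required bound on $\tau_j$ follows from (a), and the bound on $\tau_i$ for $i\notin J$ follows from (b). If $i\in J\setminus\{j\}$, then (c) forces $x_j$ to exceed the $j$th coordinate of $a^i_{x_i}$, so $\tau_i(x-e_j)=\tau_i(x)-1$.

We are now done unless $J=\{i\}$ and $x$ differs from the full site $a=a^i_{x_i}$. In that case, choose a neighbor $y=x\pm e_j$, $j\neq i$, which is closer to $a$. Then $y\in U$ and $\tau_i(y)=t-1$, while $\tau_l(y)\leq t-1$ for $l\neq i,j$ by (b). Finally, $\tau_j(y)\leq t-3$: this follows from (a) if $y=x-e_j$, and from (c) applied to $y$ if $y=x+e_j$. So $y$ is a second early neighbor.
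\end{proof}

\subsection{Convoys}
We obtain anchors from $d$ paths which travel with a common velocity $u\in[0,\infty)^d$, where $|u|<1$. Write $\kappa:=1-|u|$ and define the norm
\[
\|z\|_u:=\max\Big\{\frac{|\Sigma z|}{\kappa},\ \max_l\frac{|z_l|}{u_l+\kappa}\Big\}.
\]
Note that $|z|_\infty\leq\|z\|_u\leq|z|/\kappa$. The weights keep the constants below bounded as $\kappa\to0$, which will matter in Section \ref{sec:rate}.

\begin{prop}\label{prop:convoy}
Let $x=t_*u\in\Z^d$ with $t_*>0$, let $\sigma\geq1/\kappa$, and let $r\geq40d\sigma$ be an integer. Suppose that for each $i$ there are sites $y_0=re_i,y_1,\dots,y_J$ and times $t_0=0,t_1,\dots,t_J$, with $t_J\geq t_*$, such that
\begin{equation}\label{eq:convoy}
D_i(y_{q-1},y_q)\leq t_q-t_{q-1}\leq\sigma\quad\text{and}\quad\|y_q-re_i-t_qu\|_u\leq\sigma\qquad\text{for }1\leq q\leq J.
\end{equation}
Then $T(x)\leq\bar T(r)+t_*+2r$.
\end{prop}
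\begin{proof}
Join consecutive sites $y_{q-1},y_q$ by shortest $i$-admissible paths and call the concatenation $\gamma^i$. To the site reached $h'$ steps into the $q$th piece, assign the time $t_{q-1}+h'$. Times then increase by at least one at each step.

\subsubsection*{Step 1: The paths stay near straight lines}
Consider a piece with displacement $z$ and duration $h=t_q-t_{q-1}$, so that $\|z-hu\|_u\leq2\sigma$. If $b$ of its steps are in negative coordinate directions, then
\[
2b\leq h-\Sigma z=\kappa h-\Sigma(z-hu)\leq3\kappa\sigma.
\]
Let $z'$ be the displacement after $h'$ steps. Then $-2b\leq\Sigma(z'-h'u)\leq\kappa h'$ and $-b\leq z_l'\leq z_l+b$, where $z_l\leq3\sigma(u_l+\kappa)$. Hence $\|z'-h'u\|_u\leq5\sigma$. It follows that a site $a$ of $\gamma^i$ with time $t$ satisfies
\begin{equation}\label{eq:tube}
\|a-re_i-tu\|_u\leq6\sigma.
\end{equation}
In particular, $\gamma^i$ stays in $U$.

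For $k>r$, let $a^i_k$ be the first site of $\gamma^i$ with $i$th coordinate $k$, if there is one, and let $\theta^i_k$ be its time. Keep only those with $\theta^i_k\leq t_*$. These sites are full and satisfy \eqref{eq:speed}.

\subsubsection*{Step 2: Proof of \eqref{eq:lead}}
Let $a$ be an anchor of $\gamma^i$ with time $t\leq t_*$, and let $j\neq i$. We may assume that $a_j>r$. The path $\gamma^j$ ends with $j$th coordinate at least $r+t_*u_j-\sigma$, which exceeds $a_j$. So it has a first site $a'$ with $a'_j=a_j$; let $s$ be its time. By \eqref{eq:tube}, $(t-s)u_j\geq r-12\sigma$. Thus
\[
t-s\geq r-12\sigma\geq34d\sigma,
\]
and $a'$ is an anchor. Using \eqref{eq:tube} again,
\begin{align*}
\Sigma(a-a')&\leq(t-s)(1-\kappa)+12\kappa\sigma,\\
a_l-a_l'&\geq(t-s)u_l-12\sigma(u_l+\kappa)\geq-12\kappa\sigma\qquad\text{for }l\neq j.
\end{align*}
Since $|z|=\Sigma z+2\sum_l\max(-z_l,0)$, we obtain $|a-a'|\leq(t-s)(1-\kappa)+24d\kappa\sigma$. Therefore
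\[
\tau_j(a)=s+|a-a'|\leq t-\kappa(t-s-24d\sigma)\leq t-2.
\]

\subsubsection*{Step 3: Conclusion}
We may assume that $x\notin Q_r$. If $x_j>r$, then as above $\gamma^j$ has a first site $a'$ with $a_j'=x_j$. Its time $s$ satisfies $(t_*-s)u_j\geq r-6\sigma>0$, so it is an anchor, and
\[
\tau_j(x)=s+|x-a'|\leq s+(t_*-s)|u|+r+6d\sigma\leq t_*+2r.
\]
Lemma \ref{lemma:schedule} completes the proof.
\end{proof}

\section{Proof of Theorems \ref{theorem:main} and \ref{theorem:converse}}\label{sec:proof}
Propositions \ref{prop:barrier} and \ref{prop:convoy} are deterministic, so we may apply them after permuting and reflecting the coordinates.

\subsection{Convergence of the arrival times}
Assume \eqref{eq:ergodic} and \eqref{eq:linear}. Let $\NN=\max_iN_i$, with $N_i$ from Proposition \ref{prop:paths}, and fix $\Lambda$ with $|\cdot|\leq\NN\leq\Lambda|\cdot|$. Set
\[
\mathcal E(m):=\max_i\max_{|x|,|y|\leq2\Lambda m}\big(N_i(y-x)-D_i(x,y)\big),\qquad
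\mathcal R(m):=\max_i\max_{|y|\leq2\Lambda m}R_i(y).
\]

\begin{lemma}\label{lemma:lower}
If $|x|=m$ and $1\leq k\leq m$ is an integer, then for every $n\geq1$,
\[
T_n(x)\geq\NN(x)-\Lambda k-\mathcal E(m)-\frac{2\Lambda m}{k}\mathcal R(m).
\]
\end{lemma}
\begin{proof}
We may assume that $\NN(x)=N_1(x)$, $x_1\geq0$, and $t:=T_n(x)\leq\Lambda m$. If $x_1<k$, then $N_1(x)\leq|x|+\Lambda k\leq t+\Lambda k$. Otherwise, apply Proposition \ref{prop:barrier} with $g=\lceil t/k\rceil$ and use $D_1(ke_1,x)\geq N_1(x)-\Lambda k-\mathcal E(m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Work on the event of Proposition \ref{prop:paths}, where $\mathcal E(m)$ and $\mathcal R(m)$ are $o(m)$. Take $k=\lceil\epsilon m\rceil$ in Lemma \ref{lemma:lower} and let $\epsilon\to0$. This gives $\inf_nT_n(x)\geq\NN(x)-o(|x|)$.

For the upper bound, fix $0<\epsilon<1/2$. We claim that for all large $m$, all $x\in Q_m$, and all $n$,
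\begin{equation}\label{eq:recursion}
T_n(x)\leq\bar T_n(\lceil\epsilon m\rceil)+\frac{\NN(x)}{1-\epsilon}+2\lceil\epsilon m\rceil.
\end{equation}
We may assume that $x\neq0$ has nonnegative coordinates. Let $t_*=\NN(x)/(1-\epsilon)$ and $u=x/t_*$, so that $\kappa\geq\epsilon$. Put
\[
r=\lceil\epsilon m\rceil,\qquad\sigma=\frac{\epsilon m}{40d},\qquad t_q=q\sigma,\qquad y_q=re_i+\lfloor t_qu\rfloor\qquad(0\leq q\leq\lceil t_*/\sigma\rceil).
\]
Then $\|y_q-re_i-t_qu\|_u\leq d/\epsilon$, and Proposition \ref{prop:paths} gives $D_i(y_{q-1},y_q)\leq(1-\epsilon)\sigma+o(m)$, uniformly in $x$ and $q$. For large $m$, Proposition \ref{prop:convoy} applies and yields \eqref{eq:recursion}.

With $\epsilon=1/4$ we get $\bar T_n(m)\leq\bar T_n(\lceil m/4\rceil)+Cm$ for all $n$ and all $m\geq m_0(\eta)$, where we may take $m_0\geq2$. By induction,
\begin{equation}\label{eq:crude}
\bar T_n(m)\leq\bar T_n(m_0)+2Cm\qquad\text{for all }m,n\geq1.
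\end{equation}
A site which receives $2dh$ chips topples at least $h$ times, so $\bar T_n(m_0)<\infty$ for large $n$. Hence $M_\eta^*<\infty$. Now take $n=M_\eta^*$, insert \eqref{eq:crude} in \eqref{eq:recursion} with $m=|x|$, and let $\epsilon\to0$. We find $T_{M^*_\eta}(x)\leq\NN(x)+o(|x|)$. The theorem follows because $T_n$ is nonincreasing in $n$.
\end{proof}

\subsection{Necessity of linear growth}

\begin{lemma}\label{lemma:thresholds}
If $2d-2\leq\eta\leq2d-1$ and every half-line parallel to an axis contains a full site, then $M_\eta^*=M_\eta$.
\end{lemma}
\begin{proof}
Suppose that toppling never stops, and let $A$ be the set of sites which topple. If one site topples infinitely often then so do all, and hence $A$ is infinite in any case. It is also connected. By the path-filling property \cite[Section 2.4]{BR}, when $\eta\geq2d-2$ and every site of a finite path topples, so does every site in its bounding rectangle. Thus $A$ is a product of intervals $I_1\times\dots\times I_d$, and we may assume that $I_1$ is unbounded. If $I_j\neq\Z$ for some $j\neq1$, then some half-line parallel to $e_1$ consists of sites outside $A$ and adjacent to $A$. It contains a full site, contradicting \eqref{eq:rule}. So $I_j=\Z$ for all $j\neq1$, and the same argument now gives $I_1=\Z$.
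\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:converse}]
Clearly (ii) implies (i). Assume (i). As in \cite[Section 4]{BR}, we first reduce to a single added chip. Let $\tilde v$ be the final odometer of $\eta+(M_\eta-1)\delta_0$, which has finite support, and let
\[
\eta':=\eta+(M_\eta-1)\delta_0+\Delta\tilde v\leq2d-1.
\]
If $v_t$ and $v_t'$ are the odometers of $\eta+M_\eta\delta_0$ and $\eta'+\delta_0$, then $v_t\leq\tilde v+v_t'$ by \eqref{eq:compare}. Choose $k\geq1$ so that $\tilde v=0$ and $\eta'=\eta$ on $\{x_1\geq k\}$. Proposition \ref{prop:barrier} for $\eta'$ with $n=g=1$, together with Lemma \ref{lemma:basic}(a), gives
\[
D_1(ke_1,me_1)\leq T_{M_\eta}(me_1)\qquad\text{for }m\geq k.
\]
So for some deterministic $k$ we have $\limsup_mD_1(ke_1,me_1)/m<\infty$ with positive probability. Stationarity gives \eqref{eq:linear} for $i=1$, and the other directions are identical. Under (i) we have $M^*_\eta=M_\eta$, so Theorem \ref{theorem:main} gives (ii).

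Finally, if almost surely every line parallel to an axis contains a full site, then so does every such half-line, by Poincar\'e recurrence. In that case \eqref{eq:linear} implies (ii) by Theorem \ref{theorem:main} and Lemma \ref{lemma:thresholds}.
\end{proof}

\begin{remark}
Explosion alone does not imply \eqref{eq:linear}. Let $d=2$ and let the columns be i.i.d., with the full sites of a column forming a uniformly random translate of $L\Z$. Here $L$ is a random positive integer with $\PP(L=1)>0$ and $\EE L=\infty$. For large $n$ the avalanche reaches a column of full sites, and then every column topples by \eqref{eq:rule}. However, the $R_1(me_1)$ are i.i.d.\ with infinite mean, so \eqref{eq:linear} fails by \eqref{eq:detour} and the Borel--Cantelli lemma.
\end{remark}

\section{A rate of convergence}\label{sec:rate}
From now on assume \eqref{eq:iid}. Then $\PP(R_i(0)>r)\leq(1-p)^r$, so \eqref{eq:linear} holds, and $M_\eta^*=M_\eta$ almost surely. The function $f_i(z):=\EE D_i(0,z)$ is subadditive, and it is Lipschitz by \eqref{eq:detour}. By Fatou's lemma,
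\begin{equation}\label{eq:mean}
N_i(z)\leq\liminf_{k\to\infty}f_i(kz)/k\leq f_i(z).
\end{equation}

\subsection{Concentration}
We use a martingale, as Kesten \cite{Kes} did in first-passage percolation, revealing one layer at a time.

\begin{lemma}\label{lemma:concentration}
If $|x-y|\leq L$ and $0<s\leq L$, then
\[
\PP\big(|D_i(x,y)-f_i(y-x)|\geq s\big)\leq2\exp(-cs^2/L).
\]
\end{lemma}
\begin{proof}
By symmetry take $i=1$ and $x_1\leq y_1$. Write $D=D_1(x,y)$, and let $\mathcal F_k$ be generated by the layers up to $k$. For $x_1<k\leq y_1$, let $D^{(k)}$ be the value of $D$ when all sites of layer $k$ are declared full. Let $Y_k$ be the site where a shortest path for $D^{(k)}$, chosen by a fixed rule, enters that layer. Both $D^{(k)}$ and $Y_k$ are functions of the other layers, and
\[
0\leq Z_k:=D-D^{(k)}\leq2R_1(Y_k).
\]
Given the other layers, $R_1(Y_k)$ has the law of $R_1(0)$. The martingale differences of $D$ are $\xi_k=\EE[Z_k\mid\mathcal F_k]-\EE[Z_k\mid\mathcal F_{k-1}]$, so Jensen's inequality gives $\EE[e^{c|\xi_k|}\mid\mathcal F_{k-1}]\leq C$. Hence $\EE[e^{\lambda\xi_k}\mid\mathcal F_{k-1}]\leq e^{C\lambda^2}$ for small $|\lambda|$. There are at most $L$ differences, and we conclude by Markov's inequality with $|\lambda|$ a small multiple of $s/L$.
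\end{proof}

\subsection{Narrow convoys}
A shortest path may wander far from a straight line. We cut it into pieces whose expected passage times are nearly their lengths, following Alexander \cite{Ale}, and then reorder the pieces. The reordering uses the Steinitz lemma \cite{GS}: for any norm on $\R^d$, finitely many vectors of norm at most one with sum zero can be ordered so that every partial sum has norm at most $d$.

\begin{lemma}\label{lemma:skeleton}
There is a constant $A$ such that the following holds whenever $L\geq A$ and $A\sqrt{L\log L}\leq s\leq L/(2A)$. Let $u\in[0,\infty)^d$ satisfy $\NN(u)\leq1-As/L$. For each $i$ and all sufficiently large $H$, there are $z_1,\dots,z_J\in\Z^d$ and $h_1,\dots,h_J>0$ with $\sum_qh_q=H$ such that, for every $q$,
\[
|z_q|\leq2L,\qquad f_i(z_q)+s\leq h_q\leq3L,\qquad\Big\|\sum_{j\leq q}(z_j-h_ju)\Big\|_u\leq7dL.
\]
\end{lemma}
\begin{proof}
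We take $A$ large throughout. Since $\kappa=1-|u|\geq As/L$, we have $d/\kappa\leq L$. Let $y=\lfloor Hu\rfloor$, and let $\gamma$ be a shortest $i$-admissible path from $0$ to $y$, with length $|\gamma|$. By Proposition \ref{prop:paths}, with probability tending to one as $H\to\infty$,
\begin{equation}\label{eq:slack}
\frac{As}{2L}H\leq H-|\gamma|\leq H-\Sigma y\leq2\kappa H.
\end{equation}
On this event, $\gamma$ has $(|\gamma|-\Sigma y)/2\leq\kappa H$ steps in negative directions, and so it has at most $(u_l+\kappa)H$ steps $+e_l$. Give weight $1/\kappa$ to each negative step and weight $1/(u_l+\kappa)$ to each step $+e_l$. All weights lie in $[1,L]$, and their total is at most $(d+1)H$.

\subsubsection*{Step 1: Cutting}
Call a subpath with length $\ell$ and displacement $z$ {\it fast} if $f_i(z)>\ell+s$. Cut $\gamma$ into consecutive pieces, ending each as soon as it is fast, its weight reaches $L$, or $\gamma$ ends. Every piece has weight, and hence length, at most $2L$. Since $f_i$ is Lipschitz, every piece satisfies $f_i(z)\leq\ell+2s$. At most $(d+1)H/L+1\leq(d+2)H/L$ pieces are not fast.

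Let $J=\lfloor2(d+2)H/L\rfloor$. If there are $J'>J$ pieces, then at least half of them are fast. There are at most $(2(5L)^d)^{J'}$ choices for the displacements and for the set of fast pieces. For a fixed choice, the passage times between consecutive endpoints depend on disjoint sets of layers, by Lemma \ref{lemma:basic}(a), and so are independent. By Lemma \ref{lemma:concentration}, the probability that \eqref{eq:slack} holds and there are more than $J$ pieces is at most
\[
\sum_{J'>J}\Big(4(5L)^d\exp(-cs^2/L)\Big)^{J'}.
\]
As $s^2/L\geq A^2\log L$, this tends to zero when $H\to\infty$. Fix one realization in which \eqref{eq:slack} holds and there are at most $J$ pieces. Add empty pieces so that there are exactly $J$, with displacements $z_q$ and lengths $\ell_q$.

\subsubsection*{Step 2: Reordering}
Let $\rho=(H-|\gamma|)/J$ and $h_q=\ell_q+\rho$. For $A\geq12(d+2)$, \eqref{eq:slack} gives $3s\leq\rho\leq\kappa L$. Thus $\sum_qh_q=H$ and $f_i(z_q)+s\leq h_q\leq3L$. The bound on the weight of a piece shows that the $l$th coordinate of $z_q$ is at most $2L(u_l+\kappa)$ in absolute value. It also shows that the piece has at most $2\kappa L$ negative steps, so $0\leq h_q-\Sigma z_q\leq5\kappa L$. Since
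\[
\Sigma(z_q-h_qu)=\kappa h_q-(h_q-\Sigma z_q),
\]
we conclude that $\|z_q-h_qu\|_u\leq5L$. The sum of these vectors is $y-Hu$, whose norm is at most $d/\kappa\leq L$. Subtract their average from each and apply the Steinitz lemma. In the resulting order, the partial sums of the original vectors have norm at most $6dL+L$.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:rate}}
Let $m=|x|$. By Lemma \ref{lemma:concentration}, \eqref{eq:mean}, and the Borel--Cantelli lemma, almost surely $\mathcal E(m)\leq C\sqrt{m\log m}$ and $\mathcal R(m)\leq C\log m$ for large $m$. Lemma \ref{lemma:lower} with $k=\lceil\sqrt{m\log m}\,\rceil$ gives the lower bound.

For the upper bound, let $L=m^{2/3}(\log m)^{1/3}$ and $s=A'\sqrt{L\log m}$, where $A'\geq A$ is a large constant. By Lemma \ref{lemma:concentration}, almost surely, for large $m$ and all $i$,
\begin{equation}\label{eq:typical}
D_i(y,y+z)\leq f_i(z)+s\qquad\text{whenever }|y|\leq m^2\text{ and }|z|\leq2L.
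\end{equation}
By symmetry we may assume that $x$ has nonnegative coordinates. Put
\[
t_*=\frac{\NN(x)}{1-As/L},\qquad u=\frac{x}{t_*},\qquad\sigma=7dL,\qquad r=\lceil40d\sigma\rceil.
\]
For each $i$, apply Lemma \ref{lemma:skeleton} with some $H\geq t_*$. Set $y_q=re_i+z_1+\dots+z_q$ and $t_q=h_1+\dots+h_q$, stopping at the first $q$ with $t_q\geq t_*$. These sites satisfy $|y_q|\leq Cm$, so \eqref{eq:typical} implies \eqref{eq:convoy}. By Proposition \ref{prop:convoy} and \eqref{eq:crude}, for large $m$ and all $n\geq M_\eta$,
\[
T_n(x)\leq T_{M_\eta}(x)\leq t_*+Cr\leq\NN(x)+C\frac{ms}{L}+CL.
\]
Since $ms/L=A'L$, the proof is complete.\qed

\section{Geometry of the limit shape}\label{sec:geometry}

\subsection{Proof of Theorem \ref{theorem:geometry}}
Under \eqref{eq:iid}, each $N_i$ is invariant under coordinate reflections, and the $N_i$ differ only by permutations of the coordinates.

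\subsubsection*{Step 1: The flat edge}
Let $d=2$ and $\alpha=(1-p)/p$. Consider the path which steps right when the site to its right is full, and steps up otherwise. It is $1$-admissible, and its numbers of upward steps in successive columns are independent geometric variables with mean $\alpha$. Hence $N_1(1,\alpha)=1+\alpha$, and so $N_1(1,\beta)=1+\beta$ for all $\beta\geq\alpha$.

Now let $0\leq\beta<\alpha$ and $0<\delta\leq(\alpha-\beta)/2$. Suppose that a shortest $1$-admissible path from $0$ to $(k,\lfloor\beta k\rfloor)$ makes $b_j$ downward steps in column $j$, where $b_0+\dots+b_k\leq\delta k$. Let $h_0=0$, and let $h_{j+1}$ be the least height at or above $h_j-b_j$ at which column $j+1$ has a full site. By induction, the path enters column $j$ at height at least $h_j$. Therefore the quantities $G_j:=h_{j+1}-h_j+b_j$ satisfy
\[
G_0+\dots+G_{k-1}\leq(\beta+\delta)k.
\]
For a deterministic sequence $(b_j)$, the $G_j$ are independent geometric variables with mean $\alpha$. The last display then has probability at most $e^{-ak}$, where $a=a(p,\beta)>0$. The number of sequences $(b_j)$ is $\binom{k+1+\lfloor\delta k\rfloor}{k+1}$, which is at most $e^{ak/2}$ for small $\delta$ and large $k$. Thus, with probability tending to one, a shortest path has more than $\delta k$ downward steps, and $N_1(1,\beta)\geq1+\beta+2\delta$.

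We have shown that $N_1(x)=|x|$ if and only if $|x_2|\geq\alpha|x_1|$, that is, $|x_1|\leq p|x|$. The criterion for $\NN=\max(N_1,N_2)$ follows.

\subsubsection*{Step 2: Corners}
Let $d=2$ and $p<1/2$. By symmetry and Step 1, $\NN(1,1)=N_1(1,1)=2\lambda$ for some $\lambda>1$. If $\NN$ were differentiable at $(1,1)$, symmetry and homogeneity would force its gradient to be $(\lambda,\lambda)$. This is impossible, since $\NN(1,1-\epsilon)\geq N_1(1,1-\epsilon)\geq2\lambda-\epsilon$ for all $\epsilon>0$.

\subsubsection*{Step 3: Small densities}
For any $d$, \eqref{eq:detour} and \eqref{eq:mean} give $\mu\leq1+2\EE R_1(0)\leq C_dp^{-1/(d-1)}$. For the reverse bound, let $K\geq1$. Consider sequences $0=a_0,a_1,\dots,a_k$, with $a_j$ a full site of layer $j$ for $j\geq1$, whose lateral displacements have total length at most $Kk$. Their expected number is at most
\[
p^ke^k\Big(\sum_{y\in\Z^{d-1}}e^{-|y|/K}\Big)^k\leq(C_d\,pK^{d-1})^k.
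\]
So $\mu\geq K$ whenever $C_d\,pK^{d-1}<1$. Together with $\mu\geq1$, this gives $\mu\geq c_dp^{-1/(d-1)}$. Finally, $\big|N_i(x)-\mu|x_i|\big|\leq|x|$, so $\NN/\mu\to|\cdot|_\infty$ locally uniformly as $p\to0$.\qed

\subsection{A periodic example}
Let $d=2$, and let $\eta(x)$ be $3$ if $\lfloor x_1/2\rfloor+\lfloor x_2/2\rfloor$ is even and $2$ otherwise. This is a translate of the tiling by $\zeta_1'$ in \cite[Section 6.1]{BR}, where an octagonal limit shape is stated without proof.

Group the rows into bands $\{2j,2j+1\}$. A $1$-admissible path must change band once every two columns. On its way from $0$ to $x$, it therefore makes at least $|x|_\infty/2-C$ vertical steps between bands, as well as at least $|x_2|/2-C$ vertical steps within bands. Hence
\[
N_1(x)\geq|x_1|+\tfrac12|x_2|+\tfrac12|x|_\infty.
\]
Equality holds at $(0,1)$. It holds at $(1,0)$ by alternating between rows $1$ and $2$, and at $(1,1)$ by moving two steps right and two steps up. By convexity and symmetry it holds everywhere. Theorem \ref{theorem:main} now gives
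\[
\NN(x)=\tfrac32\max\big(|x_1|+\tfrac13|x_2|,\ |x_2|+\tfrac13|x_1|\big),
\]
whose unit ball is, up to scale, the octagon given by the formula in \cite{BR}.

\end{document}
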